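\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathsf{id}}
\newcommand{\eps}{\epsilon}
\newcommand{\NC}{\mathrm{NC}^1}
\newcommand{\Lsp}{\mathrm{L}}

\title{A short proof that iterated group products fool NC$^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miles [ITCS '14] proved that, unless $\NC = \Lsp$, log-depth circuits cannot tell whether $t$ elements of the alternating group $A_t$ multiply to the identity or to a prescribed $\alpha \neq \id$, even on average. This is the result that makes the circuit compiler of Miles and Viola [STOC '13] secure against $\NC$ leakage. We give a short, self-contained proof.

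A hybrid argument shows that it is enough to treat a single $3$-cycle, and one explicit formula turns a branching program into a product that equals either this $3$-cycle or the identity. The worst-case and average-case statements follow together, with no conversion between cycle types.
\end{abstract}

\section{Introduction}

Products in a finite group can carry out computation. Barrington's theorem \cite{Bar89} turns any $\NC$ circuit into a sequence of permutations of five points, each depending on one input bit, whose product is a fixed $5$-cycle or the identity according to the output. Cook and McKenzie \cite{CM87} connected logarithmic space to permutations of a growing number of points.

Miles and Viola \cite{MV13} used such products in {\em leakage-resilient cryptography}, where an adversary learns some function of the values on the wires of a circuit. Their compiler stores a bit as a random vector of group elements with a prescribed product. It is secure against leakage functions that cannot tell the possible products apart, in the following sense.

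\begin{definition}
For $g \in A_t$, write $D_g$ for the uniform distribution on the vectors in $(A_t)^t$ with product $g$. For $\alpha \neq \id$, a circuit {\em decides the $\alpha$-product problem} if it outputs $1$ on all vectors in $(A_t)^t$ with product $\alpha$, and $0$ on all those with product $\id$. A class of functions is {\em $(\eps,\alpha)$-fooled by $(A_t)^t$} if, for each $\ell$ in the class, $\ell(D_\alpha)$ and $\ell(D_\id)$ have statistical distance at most $\eps$.
\end{definition}

The compiler needs this property for {\em every} $\alpha$. Miles and Viola conjectured that $\NC$ has it if $\NC \neq \Lsp$, and Miles \cite{Mil14} proved their conjecture.

\subsection{Our results}

We give a simpler proof of the two main results of \cite{Mil14}. As in that paper, the classes are non-uniform: $\Lsp$ consists of the functions with polynomial-size branching programs, and $\NC \subseteq \Lsp$ of those with fan-in-$2$ circuits of logarithmic depth.

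\begin{theorem}[\cite{Mil14}] \label{thm:main}
Suppose that for every sufficiently large $t$, some circuit of depth $O(\log t)$ decides the $\alpha_t$-product problem for some $\id \neq \alpha_t \in A_t$. Then $\NC = \Lsp$.
\end{theorem}

\begin{corollary}[\cite{Mil14}] \label{cor:main}
Suppose that $\NC \neq \Lsp$. Then for each $k$ there are infinitely many $t$ such that, for all $\alpha \in A_t$, circuits of depth $k \log t$ with $k \log t$ output bits are $(t^{-k},\alpha)$-fooled by $(A_t)^t$.
\end{corollary}

Both are instances of Theorem \ref{thm:distinguish} below. Its proof uses no result of \cite{CM87} or \cite{Mil14}. Beyond elementary facts about permutations, it needs only Hoeffding's inequality and the fact that symmetric functions have logarithmic depth.

\paragraph{On many-one reductions.}
The reduction in \cite{Mil14} is a Turing reduction, and that paper asks for a many-one reduction to the $\alpha$-product problem for even one $\alpha$. Theorem \ref{thm:cycle} gives a (non-uniform) one whenever $\alpha$ is a $3$-cycle. If vectors of length $t^2$ are allowed, it gives one for every $\alpha \neq \id$: write $\alpha$ as a product of at most $t$ $3$-cycles and concatenate the resulting vectors.

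\subsection{Techniques}

\paragraph{The earlier proof.}
The argument of \cite{Mil14} starts from the Cook--McKenzie encoding and shows that testing whether a product equals $\id$ is hard for $\Lsp$, first in $S_t$ and then in $A_t$. It reduces this test to the $(1\ 2)(3\ 4)$-product problem by trying polynomially many commutators and conjugations. Its longest part then uses iterated commutators, with a case analysis on cycle types, to convert one nontrivial product into any other. A final rerandomization and amplification step yields Corollary \ref{cor:main}. We keep this final step and replace the rest by the next two ideas.

\paragraph{Changing the product gradually.}
Every $\alpha \in A_t$ can be reached from $\id$ by multiplying by at most $t$ $3$-cycles. A circuit that distinguishes $D_\alpha$ from $D_\id$ must therefore distinguish $D_{gc}$ from $D_g$ for some $g$ and some $3$-cycle $c$, with a loss of a factor $t$ in advantage. This is the hybrid argument \cite{GM84}, applied to the value of the product. The element $g$ is absorbed into the first coordinate, so we never have to build a vector with product $\alpha$, and the length of the vectors stays exactly $t$.

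\paragraph{Producing a 3-cycle.}
It remains to encode a branching program by a product that is exactly $c$ or $\id$. As in \cite{CM87}, we use a permutation with a cycle that runs through a tree of the program. We obtain it from D\'enes' description \cite{Den59} of such a cycle as a product of transpositions. After padding the program and adding one edge, a known power $\pi$ of this permutation fixes the accept node if and only if the program accepts.

To turn this into $c$ or $\id$, we conjugate a transposition by $\pi$, multiply by a second transposition, and square. This is a variant of a test of Allender and Arvind that appears in \cite[\S 3.1]{Mil14}. With two spare points and the squaring, the outcome is known in both cases. The underlying fact, that two involutions whose supports share exactly one point have a product that squares to a $3$-cycle, is classical; see \cite{JLNP13} for another algorithmic use.

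\paragraph{Conventions.}
Permutations are multiplied from left to right, so $\pi^{-1}(i\ j)\pi = (\pi(i)\ \pi(j))$. Circuits read them in any fixed binary encoding. A sequence of permutations depending on a string $x$ is {\em $1$-local} if each entry depends on at most one bit of $x$.

A {\em branching program} is a directed acyclic graph with two sinks, the accept and reject nodes, and a start node distinct from both. Each non-sink is labeled by an input bit and has two outgoing edges, one for each value of that bit. The program accepts $x$ if the path selected by $x$ from the start node ends at the accept node. Its {\em size} is the number of nodes.

\paragraph{Organization.}
The encoding by a $3$-cycle is in \S\ref{sec:cycle} and the hybrid argument is in \S\ref{sec:every}. Theorem \ref{thm:main} and Corollary \ref{cor:main} are read off in \S\ref{sec:final}.

\section{Hardness for a 3-cycle} \label{sec:cycle}

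The goal of this section is an analogue of Barrington's theorem for $\Lsp$.

\begin{theorem} \label{thm:cycle}
Let $B$ be a branching program of size $s$, let $t \geq 16s^2$, and let $c \in A_t$ be a $3$-cycle. There is a $1$-local vector $w(x) \in (A_t)^t$ whose product is $c$ if $B$ accepts $x$, and $\id$ otherwise.
\end{theorem}

We derive it from the following lemma, which is proved in \S\ref{sec:lemma}.

\begin{lemma} \label{lem:fix}
Let $B$ be a branching program of size $s$, let $V$ be a set of $n := 2s$ points, and let $u \in V$. There is a $1$-local sequence of $n(n-1)$ transpositions of $V$ whose product $\pi_x$ fixes $u$ if and only if $B$ accepts $x$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Write $c = (u\ a\ b)$. Apply Lemma \ref{lem:fix} with a set $V \subseteq \{1,\ldots,t\}$ that contains $u$ but neither $a$ nor $b$. Since $\pi_x$ fixes $b$,
\begin{equation} \label{eq:word}
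\Big(\pi_x^{-1}\,(u\ b)\,\pi_x\,(u\ a)\Big)^2 \;=\; \Big((\pi_x(u)\ b)\,(u\ a)\Big)^2 .
\end{equation}
If $B$ accepts $x$, then $\pi_x(u) = u$ and the right side is $(u\ b\ a)^2 = c$. Otherwise the two transpositions on the right are disjoint, and the square is $\id$.

Expand the left side, writing $\pi_x^{-1}$ as the sequence for $\pi_x$ in reverse. This gives a $1$-local sequence $\tau_1,\tau_2,\ldots$ of transpositions, of even length $4n(n-1)+4 \leq t$. To make the entries even permutations, replace each pair $\tau_{2j-1},\,\tau_{2j}$ by $\tau_{2j-1}(a\ b),\ (a\ b)\tau_{2j}$, which leaves the product unchanged. Finally, pad to length $t$ with copies of $\id$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:fix}} \label{sec:lemma}

We use the observation \cite{Den59} that {\em the edges of a tree, viewed as transpositions and multiplied in any order, give a single cycle through all its vertices.} Indeed, the cycles of each partial product (counting fixed points) are the components of the forest formed by the edges used so far. This follows by induction: the next edge joins two different components, and multiplying by it merges the two cycles, because
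$$(p_1\ \cdots\ p_i)(q_1\ \cdots\ q_j)\cdot(p_1\ q_1) = (p_1\ \cdots\ p_i\ q_1\ \cdots\ q_j).$$

Add to $B$ another $s$ nodes that lead directly to the accept node. Identify the $n$ nodes with $V$ so that the accept node is $u$. For a non-sink $v$, let $v^+$ be its successor on input $x$. For the reject node $v$, let $v^+$ be the start node. Multiplying in any fixed order, define
$$\sigma_x := \prod_{v \in V \setminus \{u\}} (v\ v^+), \qquad\qquad \pi_x := \sigma_x^{\,n}.$$
Thus $\pi_x$ is the product of a $1$-local sequence of $n(n-1)$ transpositions.

Let $T$ consist of $u$ and all nodes from which repeated steps $v \mapsto v^+$ reach $u$. For $v \neq u$ we have $v \in T$ if and only if $v^+ \in T$, so the factors of $\sigma_x$ with $v \notin T$ do not touch $T$. The other $|T|-1$ factors are edges that connect $T$, so they form a tree. Hence the cycle of $\sigma_x$ through $u$ has length $|T|$, and $\pi_x$ fixes $u$ if and only if $|T|$ divides $n$. The added nodes ensure that $|T| > n/2$, so this happens if and only if $T = V$.

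If $B$ accepts $x$, then $T$ contains the start node and therefore the reject node. Every node leads to one of the two sinks, so $T = V$. If $B$ rejects $x$, then the walk from the start node returns to it through the reject node without meeting $u$, so $T \neq V$. \qed

\section{Hardness for every element} \label{sec:every}

We now show that a distinguisher for any $\alpha$ can be used to evaluate branching programs.

\begin{theorem} \label{thm:distinguish}
Let $C : (A_t)^t \to \{0,1\}$ be a circuit of depth $d$, and put $p(g) := \Pr[C(D_g) = 1]$. Suppose that $|p(\alpha) - p(\id)| \geq \eps > 0$ for some $\alpha \in A_t$. Then every branching program $B$ of size $s$ with $16s^2 \leq t$ is computed by a circuit of depth $d + O(\log(t/\eps))$.
\end{theorem}

The proof begins with the hybrid argument. It continues, as in \cite{MV13} and \cite[\S 4]{Mil14}, with Kilian's rerandomization \cite{Kil88} and Adleman's method of fixing random coins \cite{Adl78}.

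\begin{proof}
Write $\alpha = c_1 \cdots c_h$ as a product of $h \leq t$ $3$-cycles. This is possible because $\alpha$ is a product of an even number, less than $t$, of transpositions, and a product of two transpositions is a product of at most two $3$-cycles. By the triangle inequality there is an $i$ such that $g := c_1 \cdots c_{i-1}$ and $c := c_i$ satisfy
\begin{equation} \label{eq:gap}
|p(gc) - p(g)| \geq \eps/t .
\end{equation}

Let $w(x) = (w_1,\ldots,w_t)$ be given by Theorem \ref{thm:cycle} for $B$ and $c$. For independent uniform $r_1,\ldots,r_{t-1} \in A_t$, define
$$z(x) := (g\,w_1 r_1,\ \ r_1^{-1} w_2 r_2,\ \ \ldots,\ \ r_{t-1}^{-1} w_t).$$
The first $t-1$ entries are independent and uniform, and the product is $g\,w_1 \cdots w_t$. So $z(x)$ has distribution $D_{gc}$ if $B$ accepts $x$, and $D_g$ otherwise.

Run $C$ on $m := \lceil 2st^2/\eps^2 \rceil$ independent copies of $z(x)$, and accept if the average of the outputs is closer to $p(gc)$ than to $p(g)$. By (\ref{eq:gap}) and Hoeffding's inequality, for each $x$ this disagrees with $B$ with probability at most $\exp(-2m(\eps/2t)^2) \leq e^{-s}$. Only the at most $s$ input bits that label nodes of $B$ matter. As $2^s e^{-s} < 1$, some choice of the random elements is correct for all $x$. Fix such a choice.

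Each entry of each copy of $z(x)$ now depends on at most one bit of $x$. Every input wire of every copy of $C$ therefore carries a constant, a bit of $x$, or its negation. The final decision is a symmetric function of $m$ bits, which adds depth $O(\log m) = O(\log(t/\eps))$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}} \label{sec:final}

Consider any function in $\Lsp$. On inputs of length $N$ it has a branching program of size $s$, where after padding $N \leq s \leq N^{O(1)}$. Set $t := 16s^2$, so that $t$ grows with $N$ and $\log t = O(\log N)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A circuit that decides the $\alpha_t$-product problem has $p(\alpha_t) = 1$ and $p(\id) = 0$. For all large $N$, Theorem \ref{thm:distinguish} with $\eps = 1$ gives a circuit of depth $O(\log N)$ for our function. Hence $\Lsp \subseteq \NC$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
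Suppose the conclusion fails for some $k$. Then for every large $t$ there are $\alpha \in A_t$, a circuit $\ell$ of depth $k\log t$ with $k \log t$ outputs, and a set $S$ of output strings, such that
$$\Pr[\ell(D_\alpha) \in S] - \Pr[\ell(D_\id) \in S] > t^{-k}.$$
Membership in $S$ is a DNF with at most $t^k$ terms, so the test $\ell(\cdot) \in S$ has depth $O(\log t)$. Theorem \ref{thm:distinguish} with $\eps = t^{-k}$ again gives circuits of depth $O(\log N)$ for our function, contradicting $\NC \neq \Lsp$.
\end{proof}

The corollary is also phrased in \cite{Mil14} with error $t^{-\omega(1)}$. For that form, pick $t_1 < t_2 < \cdots$ so that the conclusion holds for $k$ at $t = t_k$. Along this sequence, every $\NC$ family with $O(\log t)$ output bits is $(t^{-\omega(1)},\alpha)$-fooled for all $\alpha \in A_t$.

\end{document}
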